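\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\li}{{}^\infty\!}

\begin{document}

\title{Exact complexity of minimal subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which functions coincide, for all large $n$, with the complexity function of a minimal subshift. We show that a strictly convex integer sequence does so if its second difference is $o(n)$, or is within a bounded factor of a log-concave function of subexponential growth. The subshift can be taken binary, uniquely ergodic and topologically weakly mixing. This covers the sequences $\lfloor e^{n^\alpha}\rfloor$, $0<\alpha<1$, and every integer-valued polynomial of degree at least two with positive leading coefficient. We also bound the negative part of the second difference of an arbitrary complexity function. It follows that, for $\gamma>0$, the sequence $\lfloor n^\gamma\rfloor$ is eventually a complexity function if and only if $\gamma\ge2$. As an application we answer a question of Corr\^ea and Lacerda on minimal homeomorphisms of one-dimensional continua.
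\end{abstract}

\maketitle

\section{Introduction}

Since the work of Morse and Hedlund \cite{MH}, the size of a subshift $X$ has been measured by the number $p_X(n)$ of its words of length $n$. The exponential growth rate of this complexity function is the topological entropy. When the entropy vanishes, the function still separates systems as different as rotations, substitutions and billiards. Morse and Hedlund found the first restriction on it: an unbounded complexity function satisfies $p_X(n)\ge n+1$. The \emph{inverse problem} asks which functions occur (see Ferenczi's survey \cite{F}). We say that $X$ \emph{realizes} $f$ if $p_X(n)=f(n)$ for all large $n$.

Exact answers are available for special families, for example:
\begin{enumerate}
\item the affine functions which are eventually the complexity of an infinite word were determined by Cassaigne \cite{C1};
\item a typical billiard trajectory in the cube has complexity $n^2+n+1$ \cite{AMST};
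\item certain other polynomials are the complexities of codings of unipotent maps of tori \cite{AM}.
\end{enumerate}
In the last two examples the system is given and the formula is the result of a computation.

When a superlinear function is prescribed in advance, the general theorems known to us are approximate. Cassaigne \cite{C2} constructed uniformly recurrent words of intermediate growth for which $\log p(n)$ is asymptotic to a given regular function. Bell and Zelmanov \cite{BZ} characterized the growth of hereditary languages up to the equivalence $f(n)\le g(Cn)$, $g(n)\le f(Cn)$. Greenfeld, Moreira and Zelmanov \cite{GMZ} did the same for recurrent words and, up to a further linear factor, for minimal subshifts. These theorems do not distinguish $e^{\sqrt n}$ from $ne^{\sqrt n}$. The difference matters for the generalized entropy of Correa and Pujals \cite{CP}, which records the growth of separated sets up to multiplicative constants. In their recent study of this invariant, Corr\^ea and Lacerda \cite[Section 7.2]{CL} ask whether, for $0<\alpha<1$, the exact order $e^{n^\alpha}$ is attained by a minimal homeomorphism of a one-dimensional continuum.

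We solve the exact inverse problem for a large class of functions of entropy zero. Let $f$ be an integer sequence and put $\Delta^2f(n)=f(n)-2f(n-1)+f(n-2)$. Suppose that $\Delta^2f(n)\ge1$ for all large $n$, and that
$$\Delta^2f(n)=o(n)\qquad\text{or}\qquad \log\Delta^2f(n)=\varphi(n)+O(1),$$
where $\varphi$ is concave and $\varphi(n)=o(n)$. We prove (Theorem \ref{main}) that $f$ is realized by a minimal, uniquely ergodic, topologically weakly mixing subshift on two letters. This determines the realizable polynomials of degree at least two, and it gives a positive answer to the question of Corr\^ea and Lacerda.

Convexity cannot simply be omitted. We prove (Theorem \ref{negative}) that every subshift on $q$ letters satisfies
$$\sum_{m=n+2}^{2n+2}\max\{0,-\Delta^2p_X(m)\}\le (q-1)\,\frac{p_X(3n+1)\log_2p_X(n)}{n}.$$
Below the order $n^2/\log n$, the rounding errors in the integer part of a smooth superlinear function already violate this inequality. Thus $\lfloor n^\gamma\rfloor$ is realizable for $\gamma\ge2$ and for no smaller positive $\gamma$.

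The paper is arranged as follows. In section 2 we compute how the second difference changes when an orbit is added to a subshift, and we prove the inequality above. In section 3 we construct families of finite patterns which have few members of each size but can be enlarged in many ways. Each added pattern will raise the second difference by one at a single place. In section 4 we derive the consequences of the existence theorem for polynomials, integer parts and continua. The theorem is proved in section 5. There we alternate between inserting patterns into a periodic background and joining the resulting words by long repetitions to form the next background. Every change caused by the joining is cancelled exactly by choosing fewer or more patterns.

Several of our tools come from earlier work. The formula for the second difference is Cassaigne's \cite{C1}, and the passage from a hereditary language to infinite words through long blocks of zeros is in the spirit of \cite{GMZ}. The counting in Theorem \ref{negative} adapts the argument with which Kempa and Kociumaka \cite{KK} bound the number of runs of the Burrows--Wheeler transform. Eigenvalues are excluded by consecutive return times, as in Chacon's example \cite{Ch}, and time maps of suspensions are also used in \cite{CL}. We do not solve the inverse problem for arbitrary functions. Positive entropy is not treated, and for integer parts a gap remains between the orders $n^2/\log n$ and $n^2$.

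\section{Second differences}

A \emph{language} is a set of words over a finite alphabet which contains the empty word and all factors of its members. The language of all factors of a two-sided sequence $x$ is denoted by $L(x)$, and that of a set $S$ of such sequences by $L(S)$. For a finite interval $I\subset\Z$, the word which $x$ carries on $I$ is $x_I$. Let $p_L(n)$ be the number of words of length $n$ in $L$. With the convention $p_L(-1)=p_L(-2)=0$, put
$$e_L=\Delta^2p_L .$$
Then $e_L(0),\dots,e_L(n)$ determine $p_L(n)$. We write $\delta_m$ for the indicator function of $\{m\}$. It is the second difference of $n\mapsto\max\{0,n-m+1\}$, the number of intervals of length $n$ containing a given interval of length $m$.

Let $L=L(S)$ and $w\in L$. The \emph{extension graph} of $w$ has a left vertex for each letter $a$ with $aw\in L$, a right vertex for each letter $a'$ with $wa'\in L$, and an edge whenever $awa'\in L$. It has no isolated vertex. Counting edges and vertices gives Cassaigne's formula
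\begin{equation}\label{cassaigne}
e_L(n)=\sum_{w\in L,\ |w|=n-2}\big(\#\text{edges}(w)-\#\text{vertices}(w)+1\big),\qquad n\ge2 .
\end{equation}
For the alphabet $\{0,1\}$ we call $w$ \emph{strong} if all four words $awa'$ lie in $L$. A strong word contributes $1$ to \eqref{cassaigne}, and any other word contributes at most $0$. Note also that $p_L$ is nondecreasing.

Given a language $L$ and a sequence $x$, we call an interval $I$ \emph{critical} if $x_I\notin L$ but $x_J\in L$ for every proper subinterval $J$. No critical interval contains another, so their left and right endpoints come in the same order.

\begin{lemma}\label{adding}
Let $L'=L\cup L(x)$.
\begin{enumerate}
\item If $x$ has exactly one critical interval $I$, then $e_{L'}=e_L+\delta_{|I|}$.
\item Suppose that $x$ has period $h$ and that its critical intervals are, in order, $(I_i)_{i\in\Z}$, with $I_{i+r}=I_i+h$. Suppose that the words $x_{I_1},\dots,x_{I_r}$ are distinct. Let $H_i$ be the length of the smallest interval containing $I_i\cup I_{i+1}$. Then
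$$e_{L'}=e_L+\sum_{i=1}^r(\delta_{|I_i|}-\delta_{H_i}).$$
\end{enumerate}
\end{lemma}
\begin{proof}
We have $x_J\notin L$ exactly when $J$ contains a critical interval. The word $x_J$ determines the first such interval relative to $J$, together with the word it carries. Hence the new words of length $n$ correspond bijectively to the intervals of length $n$ containing a critical interval, taken modulo $h\Z$ in case (2). This proves (1). In case (2) the critical intervals inside $J$ are consecutive. So
$$\#\{i:I_i\subset J\}-\#\{i:I_i\cup I_{i+1}\subset J\}$$
is $1$ if $x_J$ is new and $0$ otherwise. Sum over $J$ modulo $h\Z$.
\end{proof}

\begin{lemma}\label{finite}
Let $S$ be a finite set of binary sequences, each of which is eventually periodic in both directions. Then $L(S)$ has finitely many strong words, and $e_{L(S)}(n)=0$ for large $n$.
\end{lemma}
\begin{proof}
There are $h,C\ge1$ such that $x_i=x_{i+h}$ for all $x\in S$ and $|i|>C$. Let $w$ be strong with $|w|\ge h$. Choose $a,a'$ so that in $awa'$ the first letter differs from the letter $h$ places later, and the last from the letter $h$ places earlier. Since $awa'\in L(S)$, we get $|w|+1-h\le2C$. By \eqref{cassaigne}, the nonnegative integers $p_{L(S)}(n)-p_{L(S)}(n-1)$ are eventually nonincreasing. So they are eventually constant.
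\end{proof}

We next show that a complexity function cannot bend downwards too often.

\begin{theorem}\label{negative}
Let $X$ be a subshift on $q$ letters and let $p=p_X$. For every $n\ge1$,
$$\sum_{m=n+2}^{2n+2}\max\{0,-\Delta^2p(m)\}\le (q-1)\,\frac{p(3n+1)\log_2p(n)}{n}.$$
\end{theorem}
\begin{proof}
Put $L=L(X)$. Let $\Theta$ be the set of pairs $(\{a,a'\},w)$, with $a\ne a'$ and $n\le|w|\le2n$, such that $aw$ and $a'w$ lie in $L$ and no letter extends both of them to the right. If the extension graph of $w$ has $k$ components, then $w$ contributes at least $1-k$ to \eqref{cassaigne}. Each component has a left vertex, so $w$ appears in at least $k-1$ members of $\Theta$. Thus the sum in the theorem is at most $|\Theta|$.

For $z\in L$ with $|z|\le n$, let $\nu(z)$ be the number of words of length $n$ in $L$ which end with $z$. Call a word $az\in L$ of length at most $n$ \emph{light} if $\nu(az)\le\nu(z)/2$. Along the suffixes of a word of length $n$, the function $\nu$ decreases from $p(n)$ to $1$. So such a word has at most $\log_2p(n)$ light suffixes.

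Take $(\{a,a'\},w)\in\Theta$ and $0\le t<n$, and let $z$ be the prefix of $w$ of length $t$. One of $az$ and $a'z$ is light, say $az$. Extend $aw$ to a word $U\in L$ of length $3n+1$ whose first $n$ letters end with this occurrence of $az$. At least $|w|+1$ letters of $U$ follow $a$. The triple $(U,t,a')$ determines $a$. It also determines $w$, as the longest prefix of the part of $U$ after $a$ for which $a'w\in L$. There are at most $p(3n+1)\cdot\log_2p(n)\cdot(q-1)$ possible triples, so this number bounds $n|\Theta|$.
\end{proof}

\begin{corollary}\label{nofloor}
Let $F$ be a $C^2$ function on a half-line such that $F'\to\infty$, $F''$ is nonincreasing and $F(x)=o(x^2/\log x)$. Then no subshift and no one-sided infinite word has complexity $\lfloor F(n)\rfloor$ for all large $n$.
\end{corollary}
\begin{proof}
Prefixing a one-sided word by infinitely many copies of a new letter adds $n$ to its complexity. So in either case Theorem \ref{negative} would show that
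$$E=\{m:\Delta^2\lfloor F\rfloor(m)<0\}$$
has density zero. We show that it has positive upper density.

The hypotheses give $F''>0$ and $F''\to0$. Hence the inverse $G$ of $F'$ is convex, and the lengths of the intervals $I_j=[G(j+0.4),G(j+0.6)]$ tend to infinity. By convexity, $|I_j|\ge\frac15\big(G(j+0.6)-G(j-0.4)\big)$. So $\bigcup_jI_j$ has upper density at least $1/5$.

Let $m$ be an integer with $[m,m+6]\subset I_j$. The six increments of $\lfloor F\rfloor$ on this interval belong to $\{j,j+1\}$. The sum of any three consecutive ones lies between $3j+0.2$ and $3j+2.8$, so both values occur among them. Therefore an increment $j+1$ precedes an increment $j$, and $E$ meets $[m,m+6]$.
\end{proof}

\section{Hereditary families of patterns}

We now introduce the functions to be realized and the combinatorial objects which will supply their second differences.

\begin{definition}\label{admissible}
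A function $f:\N\to\Z$ is \emph{admissible} if $b=\Delta^2f$ satisfies $b(n)\ge1$ for all large $n$ and is of one of the following types:
\begin{enumerate}
\item[(I)] $b(n)=o(n)$;
\item[(II)] $\log b(n)=\varphi(n)+O(1)$, where $\varphi$ is concave on a half-line, $\varphi(n)\to\infty$ and $\varphi(n)=o(n)$.
\end{enumerate}
\end{definition}

A concave function on a half-line which is bounded below is either bounded or tends to infinity. So the functions described in the introduction are all admissible. If both types apply, we fix one of them.

A \emph{pattern} is a finite, possibly empty, word $\kappa=k_1\cdots k_r$ whose letters are nonnegative integers. Fix coprime positive integers $h,d$ and a positive integer $c$. The \emph{weight} of $\kappa$ is
$$\omega(\kappa)=\sum_{i=1}^r(hk_i+d),$$
and its \emph{size} is $\omega(\kappa)+c$. For a family $\cP$ of patterns, $\#_n\cP$ is the number of its members of size $n$. We will often use that the numbers
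\begin{equation}\label{distinct}
hk+jd\qquad(k\ge0,\ 1\le j\le h)
\end{equation}
are pairwise distinct.

A nonempty family $\cP$ is \emph{hereditary} if it contains all factors of its members. Its \emph{boundary} $\partial\cP$ consists of the patterns with at least two letters which are not in $\cP$ but whose proper factors all are. Then $\cP\cup\cF$ is hereditary for every $\cF\subset\partial\cP$.

We need the following facts on $\beta$-expansions \cite{R,P}. For $1<\beta\le2$, the finite blocks of digits of the greedy $\beta$-expansions of numbers in $[0,1)$ form a binary language $L_\beta$. It increases with $\beta$, and
\begin{equation}\label{renyi}
\beta^r\le p_{L_\beta}(r)\le\frac{\beta^{r+1}}{\beta-1}.
\end{equation}

\begin{lemma}\label{nested}
There is an absolute constant $C_0$ with the following property. For every $k_0$ there are $\theta_0>0$ and hereditary families $\cM_\theta$, $0<\theta\le\theta_0$, increasing with $\theta$, whose letters are multiples of $3$ not smaller than $k_0$, and such that
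$$\tfrac12e^{\theta m}\le\#\{\mu\in\cM_\theta:\omega(\mu)\le m\}\le C_0e^{\theta m}\qquad\text{for all }m\ge0.$$
\end{lemma}
\begin{proof}
Let $a_j=3\cdot2^j$. Let $\sigma_j$ send the digit $0$ to the pattern $(a_j,a_j+3)$ and the digit $1$ to $(a_j+3,a_j)$. These two patterns have the same weight $t_j$. Choose $j_0\ge1$ so that $a_{j_0}\ge k_0$ and $3/2\le t_{j+1}/t_j\le2$ for $j\ge j_0$. Put $\theta_0=(\log2)/t_{j_0}$. Let $\cM_\theta$ consist of the factors of all $\sigma_j(w)$ with
$$j\ge j_0,\qquad e^{\theta t_j}\ge\sqrt2,\qquad w\in L_{\beta_j},\quad\text{where }\beta_j=\min\{2,e^{\theta t_j}\}.$$
These families increase with $\theta$.

Let $j_1$ be the least index used. Then $e^{\theta t_{j_1}}\le2$. The words $w\in L_{\beta_{j_1}}$ of length $\lfloor m/t_{j_1}\rfloor$ give the lower bound by \eqref{renyi}.

For the upper bound, a nonempty pattern of weight at most $m$ which comes from the index $j$ is obtained from some $\sigma_j(w)$, $|w|\le m/t_j+2$, by deleting at most one letter at each end. By \eqref{renyi} there are $O(\beta_j^{m/t_j})$ of these, and there are none unless $t_j\le3m$. For $j=j_1+i$ we have $\theta t_j\ge\frac12(3/2)^i\log2$. So only $O(1+\theta m)$ indices contribute. Moreover $\beta_j^{m/t_j}\le e^{\theta m}$ for all $i$, and $\beta_j^{m/t_j}\le e^{\theta m/2}$ for $i\ge4$. The total is $O(e^{\theta m})$, and all the implied constants are absolute.
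\end{proof}

\begin{proposition}\label{basic}
Let $f$ be admissible, $b=\Delta^2f$ and $0<\eta<1/4$. There is a hereditary family $\cR$ such that:
\begin{enumerate}
\item $\cR$ contains $0^i$ for $0\le i<h$, and there are infinitely many $k$ such that neither $k$ nor $k+1$ is a letter of a member of $\cR$;
\item $\#_n\cR\le\max\{1,b(n)/2\}$ for all $n$;
\item $\#_n\partial\cR-b(n)\to\infty$.
\end{enumerate}
For type \textup{(I)} we may require in addition:
\begin{enumerate}
\item[(4)] $\#_n\cR\le1$ for all $n$, and at most $\eta n+\min\{h,1+n/d\}$ members have size at most $n$;
\item[(5)] there are $\rho>0$ and $n_1$ with the following property. Let $N\ge n_1$, and let $Z\subset[2N,\infty)$ be a set of integers with $|Z\cap[1,n]|\le\rho n$ for all $n$. Then some hereditary $\cR^-\subset\cR$ contains all members of $\cR$ of size less than $N$, has no member with size in $Z$, and satisfies $\#_n(\partial\cR\cap\partial\cR^-)\ge\rho n$ for $n\ge N$.
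\end{enumerate}
\end{proposition}

We call such an $\cR$ a \emph{basic family}.

\begin{proof}
{\bf Type (I).} Put each positive integer, independently, into a set $K$ with probability $\eta/4$, into a set $\Lambda$ with probability $\eta/4$, and otherwise into neither. For fixed $m$, the events $\{k\in K,\ m-k\in\Lambda\}$ with $1\le k<m/2$ are independent. By Chernoff's bound and the Borel--Cantelli lemma, almost surely every large $m$ has at least $\eta^2m/40$ representations $m=k+l$ with $k\in K$ and $l\in\Lambda$. Almost surely $K\cup\Lambda$ has density $\eta/2$. Fix such sets and delete finitely many elements, so that $|(K\cup\Lambda)\cap[1,m]|\le\eta m$ for all $m$. This loses a bounded number of representations of each integer. Put
$$\cR=\{0^i,\ k0^i,\ 0^il:\ 0\le i<h,\ k\in K,\ l\in\Lambda\}.$$
This family is hereditary, and its members have distinct weights by \eqref{distinct}. Each nonzero letter $k$ occurs in $h$ members, all of size greater than $hk$. This gives (1), (2) and (4).

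The patterns $k0^il$ lie in $\partial\cR$ and have weight $h(k+l)+(i+2)d$. For a given size, exactly one $i\in[0,h)$ satisfies the resulting congruence modulo $h$, and then $k+l$ is determined. So there are $\rho>0$ and $n_1>hd+c$ such that at least $3\rho n$ of these patterns have size $n$, for every $n\ge n_1$. No two of the same size share a nonzero letter. In particular (3) holds.

To prove (5), discard each nonzero letter which occurs in a member of $\cR$ with size in $Z$. Let $\cR^-$ consist of the members with no discarded letter. The sizes of two members with the same nonzero letter differ by less than $hd<N$, and the patterns $0^i$ have size less than $N$. So no size in $Z$ remains, and only members of size greater than $N$ are lost. If a pattern $k0^il$ of size $n\ge N$ has a discarded letter, this is caused by an element of $Z\cap[1,2n]$. Each such element discards at most one letter. Hence at least $\rho n$ of these patterns lie in $\partial\cR^-$.

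\medskip
{\bf Type (II).} Choose $C$ so that $e^{\varphi(n)}/C\le b(n)\le Ce^{\varphi(n)}$ for large $n$. Fix a multiple $T$ of $3$ with $T\ge168\,C^2C_0$, and put
$$\psi=\varphi-\log(12\,TCC_0).$$
By concavity, $(n+1)\psi(n)-n\psi(n+1)$ is nondecreasing in $n$. It is positive for some large $n$, since $\psi(n)/n$ is eventually positive and tends to $0$. So there is $k_0>T$ such that for $n\ge k_0$ the bounds on $b$ hold and $\psi(n)/n$ is positive and decreasing. Apply Lemma \ref{nested} with this $k_0$. Put $\theta(n)=\theta_0$ for $n<k_0$ and $\theta(n)=\min\{\theta_0,\psi(n)/n\}$ for $n\ge k_0$. Then $\theta(n)$ is nonincreasing.

Let $\cS_\theta$ be the family of patterns
$$l'\,\mu\,k\,0^i\,l,\qquad 1\le l,l'\le T,\quad\mu\in\cM_\theta,\quad k\ge k_0,\quad 3\mid k,\quad0\le i<h,$$
and let $\cT_\theta$ be the family of their proper factors. Define $\cR$ by letting its members of size $n$ be the members of $\cT_{\theta(n)}$ of size $n$. Since $\cT_\theta$ increases with $\theta$, the family $\cR$ is hereditary. Its letters are at most $T$ or are multiples of $3$, so (1) holds.

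We count the members of $\cT_\theta$ of size $n$. Those of the form $0^i$ or $0^il$, including the single letters $l$, have distinct weights by \eqref{distinct}. Every other member has a letter at least $k_0$, so it can occur only if $n\ge k_0$. Such a member either is $\mu$ or $l'\mu$, or else is $\mu k0^i$, $l'\mu k0^i$ or $\mu k0^il$, with $\mu\in\cM_\theta$. In the last three cases the size determines $k$ and $i$ once the other data are fixed. Hence for $n\ge k_0$,
$$\#_n\cR\le1+(3T+2)C_0e^{n\theta(n)}\le6TC_0e^{\psi(n)}\le b(n)/2 .$$
This proves (2).

A member of $\cS_\theta$ has two letters in $[1,T]$, while a member of $\cR$ has at most one. So the members of $\cS_{\theta(n)}$ of size $n$ lie in $\partial\cR$. Put $m_0=c+h(k_0+2T)+(h+2)d$, and take $\mu\in\cM_{\theta(n)}$ of weight at most $n-m_0$. Prescribing the size $n$ determines $i$ and the integer $k+l+l'$, which is at least $k_0+2T$. Exactly $T^2/3$ pairs $(l,l')$ then make $k$ a multiple of $3$. Different choices give different patterns. Since $\theta(n)\to0$, for large $n$ we obtain
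$$\#_n\partial\cR\ge\frac{T^2}{6}e^{\theta(n)(n-m_0)}\ge\frac{T^2}{7}e^{\psi(n)}\ge2b(n).$$
As $b(n)\to\infty$, this proves (3).
\end{proof}

\section{Complexity of minimal systems}

In section 5 we will prove that every admissible function is realized by a minimal, uniquely ergodic, topologically weakly mixing binary subshift (Theorem \ref{main}). Here we derive its consequences. They are not used in that proof.

\begin{corollary}
An integer-valued polynomial of degree at least two is realized by a minimal subshift if and only if its leading coefficient is positive.
\end{corollary}
\begin{proof}
The condition is clearly necessary. Assume it holds. In degree two, the second difference is a positive constant integer, so the polynomial is of type (I). In degree $k\ge3$ it is of type (II), with $\varphi(n)=(k-2)\log n$.
\end{proof}

Recall that a \emph{logarithmico-exponential function} is built from $x$ and real constants by arithmetic operations, $\exp$ and $\log$. This class is closed under differentiation, and each of its members is eventually monotone \cite{H}.

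\begin{corollary}\label{hardy}
Let $F$ be a logarithmico-exponential function with $F(x)/x\to\infty$ and $\log F(x)=o(x)$.
\begin{enumerate}
\item If $F(x)/x^2\to\infty$, then $\lfloor F\rfloor$ is admissible, and so is realized by a minimal subshift.
\item If $F(x)=o(x^2/\log x)$, then $\lfloor F\rfloor$ is realized by no subshift.
\end{enumerate}
\end{corollary}
\begin{proof}
All the ratios below have limits, so l'H\^opital's rule applies. In case (1) it gives $F''\to\infty$ and
$$\lim\frac{F'''}{F''}=\lim\frac{F''}{F'}=\lim\frac{F'}{F}=\lim\frac{\log F(x)}{x}=0 .$$
Thus $\varphi=\log F''$ has an eventually positive derivative which decreases to $0$. Also $\Delta^2\lfloor F\rfloor(n)\sim F''(n)$, so $\lfloor F\rfloor$ is of type (II). In case (2) we get $F'\to\infty$, and $F''$ eventually decreases to $0$. Apply Corollary \ref{nofloor}.
\end{proof}

\begin{corollary}
Let $\gamma>0$. Then $\lfloor n^\gamma\rfloor$ is realized by a subshift if and only if $\gamma\ge2$. In that case it is realized by a minimal binary subshift.
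\end{corollary}
\begin{proof}
For $\gamma\le1$ use the theorem of Morse and Hedlund. For $\gamma>1$ use the two preceding corollaries.
\end{proof}

For a homeomorphism $G$ of a compact metric space, let $s_G(n,\epsilon)$ be the largest cardinality of an $(n,\epsilon)$-separated set. The generalized entropy of $G$ is the supremum over $\epsilon$ of the orders of growth of these sequences, two sequences having the same order when their ratio is bounded above and below \cite{CP}. The case $F(x)=e^{x^\alpha}$ of the next theorem answers the question of Corr\^ea and Lacerda.

\begin{theorem}
Let $F$ be as in Corollary \ref{hardy}\,\textup{(1)}. There is a minimal homeomorphism $G$ of a one-dimensional continuum such that, for each sufficiently small $\epsilon>0$, the ratio $s_G(n,\epsilon)/F(n)$ lies between two positive constants for all large $n$.
\end{theorem}
\begin{proof}
Fix an irrational $t\in(0,1/2)$. Let $(X,S)$ be the subshift given by Theorem \ref{main} for $f(m)=\lfloor F(m/t)\rfloor$. Let $Y$ be the quotient of $X\times\R$ by $(x,s+1)\sim(Sx,s)$, with quotient map $\pi$ and suspension flow $\Phi$. The compact metrizable space $Y$ is locally the product of a Cantor set and an interval. It is connected because the orbits of $\Phi$ are dense. Put $G=\Phi_t$.

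Suppose that $Y_0\ne Y$ is a minimal set of $G$. The closed group $\{s:\Phi_sY_0=Y_0\}$ is then $(t/k)\Z$ for some $k\ge1$. The sets $\Phi_sY_0$, $0\le s<t/k$, partition $Y$, and $\chi(\Phi_sy)=e^{2\pi iks/t}$, $y\in Y_0$, defines a continuous function. Its restriction to $\pi(X\times\{0\})$ is an eigenfunction of $S$ with eigenvalue $e^{2\pi ik/t}\ne1$. This contradicts weak mixing, so $G$ is minimal.

Let $\epsilon>0$. By uniform continuity there are $l\in\N$ and $\eta>0$ such that $\pi(x,s)$ and $\pi(x',s')$ are $\epsilon$-close whenever $x,x'$ agree on $[-l,l]$ and $s,s'\in[0,2]$ satisfy $|s-s'|<\eta$. Two points with $s,s'\in[0,1)$ and $|s-s'|<\eta$ therefore stay $\epsilon$-close for $n$ steps if $x,x'$ agree on $[-l,\lceil tn\rceil+l+1]$. Hence
$$s_G(n,\epsilon)\le(1+1/\eta)\,p_X(\lceil tn\rceil+2l+2).$$

Conversely, the two compact sets $\pi(\{x:x_0=a\}\times[0,1/2])$, $a=0,1$, are disjoint. Take $\epsilon$ smaller than their distance. For each integer $0\le k\le t(n-1)$ there is $0\le i<n$ with $it\in[k,k+1/2]$. So $\pi(x,0)$ and $\pi(x',0)$ are $(n,\epsilon)$-separated if $x_k\ne x'_k$, and
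$$s_G(n,\epsilon)\ge p_X(\lfloor t(n-1)\rfloor+1).$$
Since $F'/F\to0$, we have $p_X(tn+O(1))\sim F(n)$. The theorem follows.
\end{proof}

Our results leave the following questions open.

\begin{question}
\begin{enumerate}
\item Is $\lfloor n^2/(\log n)^\beta\rfloor$ realized by a subshift when $0<\beta\le1$?
\item Which logarithmico-exponential functions of exponential growth have an integer part realized by a minimal subshift?
\end{enumerate}
\end{question}

\section{The existence of subshifts with prescribed complexity}

Throughout this section $f$ is admissible, $b=\Delta^2f$, and all words and sequences are binary, apart from patterns. For a nonempty word $A$ we write $A^\Z$ for the periodic sequence $\cdots AAA\cdots$, and $\li AuA^\infty$ for $\cdots AAuAA\cdots$. We will construct a sequence of languages, all with the same complexity function, whose limit is the language of a minimal subshift.

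\subsection{Two kinds of operations.}\ \

{\bf 1. Inserting a pattern.}

A \emph{frame} is a triple $(A,D,W)$ of nonempty words, together with a factorization $D=UWV$, such that $|A|$ and $|D|$ are coprime and:
\begin{enumerate}
\item[(F1)] $UW$ without its last letter is a prefix of $A$, and $WV$ without its first letter is a suffix of $A$;
\item[(F2)] in a two-sided concatenation of copies of $A$ and $D$, the word $W$ occurs only at the displayed place in the copies of $D$.
\end{enumerate}
For example, $(0,1,1)$ is a frame. Weights and sizes in a frame are computed with $h=|A|$, $d=|D|$ and $c=|W|$. To a pattern $\kappa=k_1\cdots k_r$ we associate the sequence
$$x(\kappa)=\li A\,DA^{k_1}DA^{k_2}\cdots DA^{k_r}D\,A^\infty .$$
For a family $\cP$ we put $x(\cP)=\{x(\kappa):\kappa\in\cP\}$.

A \emph{marker} for $A$ is a word $awa'$, where $a,a'$ are letters, $w\in L(A^\Z)$, and $aw,wa'\notin L(A^\Z)$.

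\begin{lemma}\label{insert}
Let $(A,D,W)$ be a frame.
\begin{enumerate}
\item Let $L_0$ be a language which contains $L(A^\Z)$ but not $W$, and let $\cP$ be hereditary. Then $L=L_0\cup L(x(\cP))$ satisfies
$$e_L(n)=e_{L_0}(n)+\#_n\cP\qquad\text{for all }n.$$
\item Every marker in $x(\kappa)$ has length $hk+d+c$ for some letter $k$ of $\kappa$.
\end{enumerate}
\end{lemma}
\begin{proof}
By (F2), the sequence $x(k_1\cdots k_r)$ contains exactly $r+1$ occurrences of $W$, numbered from $0$ to $r$, at successive distances $hk_i+d$. By (F1), an interval containing none of them carries a word of $L(A^\Z)$. Likewise, an interval containing exactly those numbered $i,\dots,j$ carries a factor of $x(k_{i+1}\cdots k_j)$.

For (1), add the sequences $x(\kappa)$ to $L_0$ in order of increasing size. When $\kappa$ is reached, all its proper factors have been added. So an interval missing some occurrence of $W$ carries an old word. An interval containing all of them carries a word which is not in $L_0$, and which occurs in $x(\kappa')$ only if $\kappa$ is a factor of $\kappa'$. No such $\kappa'$ has been added. Thus there is exactly one critical interval, and its length is $\omega(\kappa)+c$. Apply Lemma \ref{adding}\,(1), noting that each length is affected by finitely many additions.

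For (2), if $awa'$ is a marker in $x(\kappa)$, then $aw$ and $wa'$ contain $W$ and $w$ does not. So the marker begins and ends with consecutive occurrences of $W$.
\end{proof}

{\bf 2. Joining by repetitions.}

A \emph{piece} for $A$ is a word $u\notin L(A^\Z)$ which begins and ends with $A$. Any sequence $\li AvA^\infty$ which is not a shift of $A^\Z$ can be written as $\li AuA^\infty$ with a piece $u$. Adding copies of $A$ at both ends makes $u$ as long as we wish. Let $u^+$ be the shortest suffix, and $u^-$ the shortest prefix, of $u$ which is not in $L(A^\Z)$.

Given pieces $u_i$ and integers $P_i\ge0$, indexed by an interval of $\Z$, form
$$z=\cdots u_iA^{P_i}u_{i+1}A^{P_{i+1}}\cdots,$$
completed by copies of $A$ if there is a first or a last piece. The displayed occurrences of the words $u_i^+A^{P_i}u_{i+1}^-$ are the \emph{joints} of $z$.

\begin{lemma}\label{join}
\begin{enumerate}
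\item Every joint is a marker.
\item An interval containing no joint carries a factor of some $\li Au_iA^\infty$.
\item An occurrence of a marker in $z$ either is a joint or contains no joint.
\item A marker in $\li AuA^\infty$ has length at most $|u|+2|A|$.
\end{enumerate}
\end{lemma}
\begin{proof}
A word of $L(A^\Z)$ of length at least $|A|$ has a unique extension in $L(A^\Z)$ on each side, given by periodicity. Hence $u^+$ without its first letter is a suffix of a power of $A$, and $u^-$ without its last letter is a prefix of a power of $A$. This gives (1). An interval containing no joint lies, for some $i$, after the first letter of the joint preceding $u_i$ and before the last letter of the joint following $u_i$, whenever these joints exist. On that stretch $z$ agrees with $\li Au_iA^\infty$, which gives (2).

A proper factor of a marker lies in $L(A^\Z)$ after deletion of its first or its last letter, so it is not a marker. This gives (3). Finally, suppose that a marker $awa'$ starts more than $|A|$ places to the left of $u$. The word $aw$ must reach $u$, so $|w|\ge|A|$ and $a$ is the periodic extension of $w$. This is impossible. The same holds on the right, which gives (4).
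\end{proof}

\subsection{The first stage.}\ \

A \emph{stage} consists of a frame $(A,D,W)$, a sequence $y=\li AvA^\infty$ in which $W$ does not occur, a basic family $\cR$ for this frame, and a set $\cF\subset\partial\cR$. Its language is
$$L=L(y)\cup L(x(\cR\cup\cF)).$$
By Lemma \ref{insert},
\begin{equation}\label{stage}
e_L(n)=e_{L(y)}(n)+\#_n\cR+\#_n\cF .
\end{equation}
By Lemma \ref{finite}, the first term on the right vanishes for large $n$.

\begin{lemma}\label{first}
There is a stage with $p_L(n)=f(n)$ for all large $n$.
\end{lemma}
\begin{proof}
Take the frame $(0,1,1)$, the sequence $y=0^\Z$, and a basic family with $\eta=1/5$. Choose $n_0$ so that $\#_n\cR\le b(n)<\#_n\partial\cR$ for $n\ge n_0$. Let $\cF$ have $b(n)-\#_n\cR$ members of each size $n\ge n_0$. By \eqref{stage}, there are integers $\alpha,\beta$ with $f(n)-p_L(n)=\alpha n+\beta$ for large $n$.

The set $G=\{n\ge n_0:\#_n\cR<b(n)\}$ has lower density greater than $1/2$. This follows from Proposition \ref{basic}\,(4) for type (I) and from Proposition \ref{basic}\,(2) for type (II). Hence every positive integer is the difference of two arbitrarily large elements of $G$. So there is a finitely supported $\zeta:G\to\{-1,0,1\}$ with
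$$\sum_m\zeta(m)=\alpha,\qquad\sum_m(1-m)\zeta(m)=\beta .$$
Indeed, use $|\alpha|$ points to satisfy the first equation, and then, if necessary, two further points with opposite signs to correct the second. Now change the number of members of $\cF$ of size $m$ by $\zeta(m)$. For large $n$ this adds $\sum_m\zeta(m)(n-m+1)=\alpha n+\beta$ to $p_L(n)$.
\end{proof}

\subsection{The inductive step.}\ \

\begin{proposition}\label{step}
Let a stage have frame $(A,D,W)$ and language $L$, with $p_L(n)=f(n)$ for large $n$. For every $M$ there is a stage with frame $(B,E,W_0)$ and language $L'$ such that:
\begin{enumerate}
\item $p_{L'}(n)=p_L(n)$ for all $n$;
\item $B$ and $E$ contain every word of $L$ of length at most $M$;
\item $E$ is obtained from $B$ by deleting $|A|$ consecutive letters.
\end{enumerate}
Moreover $|E|$ can be taken arbitrarily large.
\end{proposition}
\begin{proof}
We may assume $M\ge c$. All pieces and markers in this proof are for $A$. The parameters $N$, $P_i$, $N_1$, $N_2$, $Q_i$ are chosen in this order. If $y$ is a shift of $A^\Z$, it is omitted from the lists of pieces below.

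\medskip
\noindent{\bf Step 1. The new frame.}
Let $\cP_0$ consist of the members of $\cR\cup\cF$ of size at most $M$. By Lemma \ref{insert}, every word of $L$ of length at most $M$ occurs in $y$ or in a member of $x(\cP_0)$. Write these finitely many sequences as $\li Au_iA^\infty$, with pieces $u_i$ long enough to contain all those words. The piece $ADA$ represents the empty pattern, and its length is coprime to $h$. By appending copies of it, we obtain a list $u_1,\dots,u_r$ with $r\ge3$ and $\sum|u_i|\equiv1\pmod h$.

Choose $N>M$ so that for $n\ge N$ we have $e_{L(y)}(n)=0$, $e_L(n)=b(n)\ge1$, and:
\begin{itemize}
\item for type (I), $N\ge n_1$, $\rho N\ge3(r+1)$ and $\rho n\ge b(n)+r$, with $\rho,n_1$ as in Proposition \ref{basic}\,(5);
\item for type (II), $b(n)\ge2$ and $\#_n\partial\cR\ge b(n)+r$.
\end{itemize}
Put
\begin{align*}
B&=u_1A^{P_1}u_2A^{P_2}\cdots u_rA^{P_r},\\
E&=u_1A^{P_1-1}u_2A^{P_2}\cdots u_rA^{P_r}.
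\end{align*}
Let $W_i=u_i^+A^{P_i}u_{i+1}^-$ for $1\le i\le r$, where $u_{r+1}=u_1$, and let $W_0=u_1^+A^{P_1-1}u_2^-$. By Proposition \ref{basic}\,(1), we can choose arbitrarily large $P_i$ so that the lengths $|W_0|,\dots,|W_r|$ satisfy the following. They are distinct and at least $2N$, they exceed the length of every marker in $y$, and none equals $hk+d+c$ for a letter $k$ of a member of $\cR$. By Lemma \ref{insert}\,(2),
\begin{equation}\label{fresh}
W_0,\dots,W_r\notin L(y)\cup L(x(\cR\cup\partial\cR)).
\end{equation}

Now $(B,E,W_0)$ is a frame. We have $\gcd(|B|,|E|)=\gcd(|B|,h)=1$. Property (F1) holds because $W_0$ is $W_1$ with its periodic part shortened by one period. Property (F2) follows from Lemma \ref{join} and \eqref{fresh}. Assertions (2) and (3) of the proposition are clear.

Let $\cR'$ be a basic family for the new frame, with $\eta<\min\{\rho/3,1/h\}$ for type (I). Sizes of members of $\cR'$ and $\partial\cR'$ always refer to the new frame. The empty pattern has size $|W_0|$, and every other pattern has size at least $|E|+|W_0|>|B|\ge|W_i|$. Hence
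\begin{equation}\label{apart}
\#_n\cR'=0\quad\text{for }n<2N\text{ and for }n=|W_1|,\dots,|W_r| .
\end{equation}

\medskip
\noindent{\bf Step 2. Compensation by old patterns.}
Let $\cQ$ be any hereditary family with $\cP_0\subset\cQ\subset\cR\cup\partial\cR$. Put $z^+=\li B\,A^\infty$, $z^-=\li A\,B^\infty$ and
$$L^\circ=L(y)\cup L(x(\cQ)),\qquad L^*=L^\circ\cup L(z^+)\cup L(z^-).$$
Let $H_i$ be the length of the smallest interval of $B^\Z$ containing a joint $W_i$ and the next joint.

\medskip
\noindent{\bf Claim.} We have $e_{L^*}(n)=e_{L(y)}(n)+\#_n\cQ+\xi(n)$, where
$$\xi=\sum_{i=1}^r\delta_{|W_i|}-\sum_{i=1}^{r-2}\delta_{H_i}.$$

\begin{proof}[Proof of Claim]
Lemma \ref{insert} gives $e_{L^\circ}$. We add $B^\Z$, $z^+$ and $z^-$ in turn. By Lemma \ref{join}\,(2) and \eqref{fresh}, the critical intervals of $B^\Z$ are its joints. So Lemma \ref{adding}\,(2) contributes $\sum_{i=1}^r(\delta_{|W_i|}-\delta_{H_i})$.

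Align $z^+$ with $B^\Z$. They first differ at the last letter of a joint $W_r$ of $B^\Z$. Let $I$ run from the first letter of the preceding joint $W_{r-1}$ to this place. An interval which ends before the end of $I$ carries a factor of $B^\Z$. An interval which starts after the start of $I$ carries a factor of $\li Au_rA^\infty$. The word $z^+_I$ is not in $L^\circ$, since it contains $W_{r-1}$. It is not in $L(B^\Z)$, where $W_{r-1}$ occurs once per period and is continued differently. So $I$ is the only critical interval, and $z^+$ contributes $\delta_{H_{r-1}}$.

Symmetrically, $z^-$ has a single critical interval, of length $H_r$, which ends with its first joint $W_1$. Here we also use that every occurrence of $W_1$ in $z^+$ has the same past as in $B^\Z$. Adding the three contributions proves the claim.
\end{proof}

Note that $\xi$ does not depend on $\cQ$, that $\xi\ge-r$, and that $\xi(n)=0$ for $n<2N$. We next find a hereditary $\cR^-\subset\cR$, containing all members of size less than $N$, such that for $n\ge N$
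\begin{equation}\label{room}
\#_n\cR^-+\xi(n)+\#_n\cR'\le b(n),\qquad\#_n(\partial\cR\cap\partial\cR^-)\ge b(n)+r .
\end{equation}
For type (II) take $\cR^-=\cR$. By Proposition \ref{basic}\,(2) and \eqref{apart}, both $\#_n\cR$ and $\xi(n)+\#_n\cR'$ are at most $b(n)/2$.

For type (I), let $Z$ consist of $|W_1|,\dots,|W_r|$ and the sizes of the members of $\cR'$. Then $Z\subset[2N,\infty)$. Since $|E|\ge2N$, Proposition \ref{basic}\,(4) gives
$$|Z\cap[1,n]|\le r+1+n/|E|+\eta n\le\rho n\qquad(n\ge2N).$$
Take $\cR^-$ from Proposition \ref{basic}\,(5). By \eqref{apart}, the quantity $\xi(n)+\#_n\cR'$ is at most $1$, and it is positive only on $Z$. So the left side of the first inequality in \eqref{room} is at most $1$.

Choose $N_1\ge N$ beyond the support of $\xi$ so that $\#_n\partial\cR'\ge b(n)$ for $n>N_1$. Let $\cQ$ consist of the following patterns:
\begin{itemize}
\item the members of $\cR\cup\cF$ of size less than $N$;
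\item the members of $\cR^-$ of size at most $N_1$;
\item for each $n\in[N,N_1]$, exactly $b(n)-\#_n\cR^--\xi(n)-\#_n\cR'$ members of $\partial\cR\cap\partial\cR^-$ of size $n$.
\end{itemize}
This choice is possible by \eqref{room}. The family $\cQ$ is finite and hereditary, and it contains $\cP_0$. By the Claim and \eqref{stage},
\begin{equation}\label{middle}
e_{L^*}(n)+\#_n\cR'=e_L(n)\quad(n\le N_1),\qquad e_{L^*}(n)=0\quad(n>N_1).
\end{equation}

\medskip
\noindent{\bf Step 3. Joining the old sequences.}
The language $L^*$ still contains arbitrarily long powers of $A$. We remove them by placing $y$ and the members of $x(\cQ)$ inside a single sequence. Let $v_1,\dots,v_s$ be pieces representing these sequences. Let $\sigma$ be the constant value of $p_{L^*}(n)-p_{L^*}(n-1)$ for $n\ge N_1$. By Lemma \ref{finite} and Proposition \ref{basic}\,(3), we can choose $N_2>N_1+|B|$ so that $L^*$ has no strong word of length at least $N_2-1$, and
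\begin{equation}\label{supply}
\#_n\partial\cR'\ge b(n)+\sigma+s+1\qquad(n>N_2).
\end{equation}
Put
$$y'=\li B\,A^{Q_0}v_1A^{Q_1}\cdots v_sA^{Q_s}\,B^\infty ,$$
and let $V_i$ be the joint containing the displayed $A^{Q_i}$. The markers in $L^*$ have bounded length by Lemma \ref{join}. Choose $Q_i\ge N_2$ so that the lengths $|V_i|$ are distinct and exceed this bound. For type (I), we also require $\#_n\cR'=0$ for $n=|V_i|$. This is possible because $|V_i|$ ranges over an arithmetic progression of difference $h$, while the sizes of the members of $\cR'$ have upper density at most $\eta<1/h$.

An interval of $y'$ which contains none of the joints $V_i$ carries a factor of $z^+$, of $z^-$, or of some $\li Av_iA^\infty$. So it carries a word of $L^*$. Conversely, every word of $L^*$ of length at most $N_2$ occurs in $y'$. Hence
\begin{equation}\label{same}
e_{L(y')}(n)=e_{L^*}(n)\qquad(n\le N_2).
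\end{equation}
By Lemma \ref{join} and \eqref{fresh}, the word $W_0$ is not in $L^*$. As $|W_0|<N_2$, it does not occur in $y'$. Also, each $V_i$ occurs exactly once in $y'$.

Let $w$ be a strong word of $L(y')$ with $|w|\ge N_2-1$. It is not strong in $L^*$, so one of the four words $awa'$ contains some $V_i$. If $V_i$ were a factor of $aw$ or of $wa'$, that word would occur only once in $y'$, and $w$ would not be strong. Hence $awa'=V_i$. By \eqref{cassaigne}, we get $e_{L(y')}(n)\le\sum_i\delta_{|V_i|}(n)$ for $n>N_2$. It follows that the first differences of $p_{L(y')}$ lie in $[0,\sigma+s+1]$ for $n\ge N_2$. Therefore
\begin{equation}\label{late}
-(\sigma+s+1)\le e_{L(y')}(n)\le\sum_{i=0}^s\delta_{|V_i|}(n)\le1\qquad(n>N_2).
\end{equation}

\medskip
\noindent{\bf Step 4. Compensation by new patterns.}
For $n>N_1$ put
$$m(n)=b(n)-\#_n\cR'-e_{L(y')}(n).$$
By \eqref{middle} and \eqref{same}, the last term vanishes for $N_1<n\le N_2$. We have $m(n)\ge0$. For type (II) this follows from $\#_n\cR'\le b(n)/2$, $b(n)\ge2$ and \eqref{late}. For type (I) it holds because $\#_n\cR'$ and $e_{L(y')}(n)$ are at most $1$ and are never both positive. We also have $m(n)\le\#_n\partial\cR'$, by the choice of $N_1$, \eqref{supply} and \eqref{late}.

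Let $\cF'\subset\partial\cR'$ have $m(n)$ members of each size $n>N_1$, and no others. The frame $(B,E,W_0)$, together with $y'$, $\cR'$ and $\cF'$, is a stage. Let $L'$ be its language. For $n\le N_1$, the equations \eqref{stage}, \eqref{middle} and \eqref{same} give $e_{L'}(n)=e_L(n)$. For $n>N_1$ we have $e_{L'}(n)=b(n)=e_L(n)$. Thus $p_{L'}=p_L$.
\end{proof}

\subsection{The limit subshift.}\ \

\begin{theorem}\label{main}
Let $f$ be admissible. There is a minimal, uniquely ergodic, topologically weakly mixing subshift $X\subset\{0,1\}^\Z$ such that $p_X(n)=f(n)$ for all large $n$.
\end{theorem}
\begin{proof}
Start with the stage of Lemma \ref{first}, with language $L_1$, and put $M_1=1$. Suppose that the $j$-th stage has frame $(A,D,W)$ and language $L_j$, and that $M_j$ has been chosen. Apply Proposition \ref{step} with $M=M_j$ and $|E|\ge4j(|A|+j)$. Let $L_{j+1}$ be the new language. It contains the words of $L_j$ of length at most $M_j$ and has the same complexity. So $L_j$ and $L_{j+1}$ agree up to length $M_j$.

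Apart from a bounded number of letters, every word of $L_{j+1}$ is covered by disjoint copies of $B$ and $E$. We may therefore choose $M_{j+1}>M_j+j^2$ with the following properties.
\begin{enumerate}
\item[(a)] Every word of $L_{j+1}$ of length $M_{j+1}$ contains every word of $L_j$ of length $M_j$.
\item[(b)] If $|w|\le j$, then the frequency of $w$ in every word of $L_{j+1}$ of length $M_{j+1}$ is within $1/j$ of its frequency in $B$.
\item[(c)] There are two consecutive integers, each of which is the distance between two occurrences of $B$ in some word of $L_{j+1}$ of length $M_{j+1}$.
\end{enumerate}
Property (a) follows from Proposition \ref{step}\,(2). For (b), the numbers of occurrences of $w$ in $B$ and in $E$ differ by at most $|A|+j$. Allowing for the different lengths and for occurrences across a boundary, the error is at most $2(|A|+j)\le|E|/(2j)$ per block. For (c), recall that $\cR'$ contains the patterns $0^i$, $0\le i<|B|$. So all the numbers $l|B|+i|E|$ with $l\ge1$ and $1\le i\le|B|$ are distances between occurrences of $B$ in words of $L_{j+1}$. These include all large integers, because $|B|$ and $|E|$ are coprime.

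Let $L$ be the union over $j$ of the sets of words of $L_j$ of length at most $M_j$. It is a language in which every word extends on both sides, so $L=L(X)$ for a subshift $X$. Since $L$ agrees with $L_j$ up to length $M_j$, we have $p_X=p_{L_1}$. Thus $X$ realizes $f$.

By (a), $X$ is minimal. By (b), the frequency of each word converges to a constant uniformly on $X$, so $X$ is uniquely ergodic. Finally, let $\chi$ be a continuous eigenfunction with eigenvalue $\lambda$. By minimality we may assume $|\chi|=1$. Let $\epsilon>0$. For large $j$, the values of $\chi$ at two points carrying the word $B$ at the same central position differ by less than $\epsilon$. By (c) there is $n$ with $|\lambda^n-1|<\epsilon$ and $|\lambda^{n+1}-1|<\epsilon$. Hence $\lambda=1$ and $\chi$ is constant. A minimal system with no nonconstant continuous eigenfunction is topologically weakly mixing \cite{KR}.
\end{proof}

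\end{document}
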